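\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amsthm,amsfonts,bm,cite}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\cqfd}{\hfill\rule{2mm}{2mm}\medbreak}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\td}{trdeg}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\im}{Im}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\T{\mathbb{T}}
\def\Q{\mathbb{Q}}

\title{On the Two-Term Weyl Law\\ for Multilevel Block Toeplitz Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Szeg\H{o}'s theorem gives the leading term in the number of eigenvalues of a large Hermitian Toeplitz matrix below a given level. The strong Szeg\H{o} theorem adds a boundary term, but only after smoothing, and for one-level matrices the smoothing cannot be removed. In this paper, we show that it can be removed when there are two or more levels. For every nondegenerate band block symbol and every domain with a smooth algebraic boundary, the eigenvalue counting function has a two-term expansion, with a remainder that is small in $L^1$. The same holds on rational polytopes, and so on cubes, for scalar symbols that satisfy an explicit and generic irreducibility condition. We make no dynamical assumption: we prove the required lattice analogue of Ivrii's conjecture on periodic billiard orbits, using the Ax--Schanuel theorem in the curved case. As an application, we correct the circulant estimates of the individual eigenvalues on a cube of side $n$. The average error drops from order $1/n$ to $o(1/n)$, and the cost remains that of a fast Fourier transform.
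\end{abstract}

\section{Introduction}

\subsection{Szeg\H{o}'s Theorem and Its Second Term}

Multilevel Toeplitz matrices arise as covariance matrices of stationary random fields and as discretizations of translation-invariant operators. Let $h[k]$, $k\in\Z^d$, be $p\times p$ matrices with $h[-k]=h[k]^*$ and $h[k]=0$ for $|k|>r$. For a bounded open set $\Omega\subset\R^d$, put $\Lambda_n=n\Omega\cap\Z^d$ and
\[
\bm H_n=\big(h[k-l]\big)_{k,l\in\Lambda_n}.
\]
This Hermitian matrix has order $N=N_n=p|\Lambda_n|$ and eigenvalues $\lambda_0(\bm H_n)\ge\dots\ge\lambda_{N-1}(\bm H_n)$. When $\Omega$ is a cube, it is the usual $d$-level block Toeplitz band matrix. Its symbol is
\[
\widetilde h(\theta)=\sum_k h[k]e^{-ik\cdot\theta},\qquad\theta\in\T^d=(\R/2\pi\Z)^d .
\]
We normalize $d\theta$ to have mass one. Let $F(\lambda)$ be the average over $\theta$ of the fraction of eigenvalues of $\widetilde h(\theta)$ that are at most $\lambda$. Szeg\H{o}'s theorem \cite{GS,Tyr} says that $F$ is the limiting distribution of the eigenvalues of $\bm H_n$. We define the normalized remainder $\xi_n$ by
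\begin{equation}
\#\{l:\lambda_l(\bm H_n)\le\lambda\}=NF(\lambda)+n^{d-1}\xi_n(\lambda).\label{eq:xi}
\end{equation}

The multidimensional strong Szeg\H{o} theorems of Widom \cite{Widom} and Linnik \cite{Linnik} describe the limits of smooth averages of $\xi_n$. Such averages cannot detect oscillations of $\xi_n$, which correspond to displacements of the eigenvalues by amounts of order $1/n$. For $d=1$ and a nonconstant scalar symbol, these oscillations are always present (Section~\ref{sec:fail}). We ask whether $\xi_n$ itself converges when $d\ge2$. This is the Toeplitz form of Weyl's conjecture on the second term in the counting function of the Laplacian.

\subsection{Motivation}

{\bf $i.$ Fast estimates of individual eigenvalues.} Bogoya et al.\ \cite{BBGM1} and Zhu and Wakin \cite{ZW} showed that the sorted eigenvalues of a one-level band Toeplitz matrix are within $O(1/n)$ of those of a circulant matrix. Zhu and Wakin asked for an extension to block matrices. An error of order $1/n$ is a more serious matter for multilevel matrices, where it equals $N^{-1/d}$. A limit of $\xi_n$ is what one needs in order to remove it.

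{\bf $ii.$ Finite crystals.} The matrices $\bm H_n$ include the finite pieces of all periodic lattice Hamiltonians of finite range. A limit of $\xi_n$ is their integrated surface density of states. Convergence means that the boundary contributes to the number of states only through a local term.

\subsection{Contributions}

We prove convergence of $\xi_n$ in two steps.
\begin{enumerate}
\item We show that $\xi_n$ converges in $L^1$ if the closed rays of a certain billiard have measure zero. The billiard is a branching one, because a lattice boundary acts as a diffraction grating and can split a wave into infinitely many.
\item We show that the closed rays do have measure zero. The reflection law is algebraic in $\theta$, whereas the velocity is algebraic in $e^{i\theta}$. On a curved algebraic boundary, an open family of closed rays would create more relations between these two than the exponential function permits. On polytopes we use a monodromy argument.
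\end{enumerate}

\subsection{Symbols, Domains and Circulant Approximations}

\subsubsection{Symbols}
Let $\chi(z,\lambda)$ be the monic square-free part of $\det(\lambda-\widetilde h(\theta))$, viewed as a polynomial in $\lambda$ whose coefficients are Laurent polynomials in $z=(e^{i\theta_1},\dots,e^{i\theta_d})$. Its roots $\omega_a(\theta)$ are the {\em bands}. For $\nu\in\R^d$, write $\partial_\nu=\nu\cdot\nabla_\theta$ and define the real trigonometric polynomial
\[
g_\nu(\theta)=\prod_a(\partial_\nu\chi)(z,\omega_a)=\pm\prod_a\partial_\nu\omega_a\prod_{a\ne b}(\omega_a-\omega_b).
\]
We call $\widetilde h$ {\em nondegenerate} if $g_\nu\not\equiv0$ for every $\nu\ne0$. In words, no band is constant in a fixed direction on an open set. For $p=1$ this means that the support of $h$ spans $\R^d$.

\subsubsection{Domains}
We call $\Omega$ {\em curved} if its boundary is $C^\infty$ and has nonzero Gaussian curvature almost everywhere. We call it {\em smooth algebraic} if, near $\partial\Omega$, it is given by $\rho<0$ for a polynomial $\rho$ with $\nabla\rho\ne0$. Such a domain is curved, because the curvature is analytic and cannot vanish on a whole compact component of the boundary. A {\em rational polytope} is an open convex polytope whose facets have integer normal vectors.

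\subsubsection{Circulant approximations}
Let $p=1$ and $\Omega=(0,1)^d$, so that $N=(n-1)^d$. We write $\bm C_n$ for the $d$-level circulant matrix whose eigenvalues are $\widetilde h(2\pi k/(n-1))$, $k\in\Lambda_n$, again sorted in decreasing order. Given a smaller size $m$, we define the corrected estimates
\begin{equation}
\widehat\lambda_l=\lambda_l(\bm C_n)+\frac mn\big(\lambda_{l'}(\bm H_m)-\lambda_{l'}(\bm C_m)\big),\qquad l'=\lfloor lN_m/N_n\rfloor .\label{eq:est}
\end{equation}

\subsection{Main Results}

Throughout, $d\ge2$ and $\widetilde h$ is nondegenerate, except in Section~\ref{sec:fail}.

\begin{thm}\label{thm:curved}
Suppose that $\Omega$ is smooth algebraic. Then there is a compactly supported $S\in L^1(\R)$ such that
\begin{equation}
\lim_{n\to\infty}\int_\R|\xi_n(\lambda)-S(\lambda)|\,d\lambda=0.\label{eq:weyl}
\end{equation}
It is determined by its moments. If $\nu$ is the outer unit normal and $\sigma$ is surface measure, then for $m\ge1$
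\begin{equation}
m\int\lambda^{m-1}S(\lambda)\,d\lambda=\sum_{k_1+\dots+k_m=0}\tr\big(h[k_1]\cdots h[k_m]\big)\int_{\partial\Omega}\max_{j\le m}\big(-\nu\cdot(k_1+\dots+k_j)\big)\,d\sigma .\label{eq:mom}
\end{equation}
\end{thm}

The domain need not be convex. The bands may cross, and their level sets may be nonconvex or disconnected. Our second result covers the classical multilevel matrices.

\begin{thm}\label{thm:poly}
Suppose that $\Omega$ is a rational polytope, that $p=1$, and that the Laurent polynomial $\widetilde h-\lambda$ is irreducible for all but at most one $\lambda\in\C$. Then \eqref{eq:weyl} and \eqref{eq:mom} hold.
\end{thm}

The irreducibility condition holds for the discrete Laplacian and for almost every symbol of a given degree in each variable (Section~\ref{sec:ex}). To pass to individual eigenvalues, let $Q_n(t)=\lambda_{\lfloor tN\rfloor}(\bm H_n)$ for $0\le t<1$. For $p=1$, let $Q$ be the decreasing rearrangement of $\widetilde h$.

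\begin{thm}\label{thm:ind}
Suppose that $p=1$ and that Theorem~\ref{thm:curved} or Theorem~\ref{thm:poly} applies. Then $n(Q_n-Q)$ converges in $L^1[0,1]$ to a nonzero function $q$. On the cube,
\[
\frac1N\sum_l|\lambda_l(\bm H_n)-\lambda_l(\bm C_n)|=\frac{\|q\|_1+o(1)}n,\qquad
\frac1N\sum_l|\lambda_l(\bm H_n)-\widehat\lambda_l|=o\Big(\frac1n\Big),
\]
where $m\le n$ may tend to infinity at any rate.
\end{thm}

With $m=\lceil n^{1/3}\rceil$, a dense eigensolver handles $\bm H_m$ in $O(N)$ flops. All of the estimates \eqref{eq:est} then cost $O(N\log N)$ flops.

\noindent{\bf Remark.} These are statements about convergence in mean, and we prove no rate. They imply that the error of \eqref{eq:est} is $o(1/n)$ for all but $o(N)$ indices. Section~\ref{sec:ex} shows that the convergence in Theorem~\ref{thm:poly} need not be uniform, and that \eqref{eq:weyl} can fail for degenerate symbols.

We now compare these results with earlier work. For $d=1$, expansions of individual eigenvalues are known for symbols with a single loop \cite{DIK,BBGM2}. Extrapolation from small matrices was suggested in \cite{BBGM2} and developed by Ekstr\"om, Garoni and Serra-Capizzano \cite{EGS}; formula \eqref{eq:est} is a first-order version of their idea. In one level that method relies on monotonicity of the symbol, and \cite{Eks} lists the block and multilevel cases for future research. Theorem~\ref{thm:ind} needs no monotonicity. For $d\ge2$, limits of the kind \eqref{eq:mom} go back to \cite{Widom,Linnik}. To our knowledge, \eqref{eq:weyl} has been available only in explicitly solvable cases, and it is new even for the discrete Laplacian on a disc.

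For the Euclidean Laplacian, Ivrii \cite{Ivrii}, following Duistermaat and Guillemin \cite{DG}, proved the pointwise two-term law under the assumption that periodic billiard orbits have measure zero. Safarov and Vassiliev \cite{SV} treat differential operators with branching billiards. Ivrii conjectured that his assumption always holds, and a proof for smooth planar domains has just been announced \cite{planar}. These results do not apply to $\bm H_n$, whose wavelengths are comparable to the lattice spacing and whose reflection law is different. We take from this literature the principle that only closed rays obstruct a second term. Lemma~\ref{lem:meso} adapts an idea of Seeley \cite{Seeley}, and Appendix~\ref{app:micro} uses Kato's smoothness estimates \cite{Kato}. Complexification has been used for Euclidean algebraic billiards by Glutsyuk \cite{Glu}.

Section~\ref{sec:pre} collects preliminaries, and Section~\ref{sec:proofs} proves the main theorems. Section~\ref{sec:ex} gives examples, and Section~\ref{sec:conc} concludes. The two analytic estimates on which the proofs rest are established in the appendices.

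\section{Preliminaries}\label{sec:pre}

The letters $C$ and $c$ denote positive constants that do not depend on $n$. For operators, $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_2$ are the operator, trace and Frobenius norms.

Where $g_\nu\ne0$, we have $\widetilde h=\sum_a\omega_a\pi_a$ with analytic bands and spectral projections, and $|\nabla\omega_a|\le C$. If $|\nu|=1$ and $|g_\nu(\theta)|\ge\delta$, then the gaps between the bands and all $|\partial_\nu\omega_a|$ are at least $c\delta$. Derivatives of order $j$ of $\omega_a$ and $\pi_a$ are then $O(\delta^{-j})$. The polynomials $g_\nu$, $|\nu|=1$, have bounded degree, and by compactness their norms are bounded below. The standard sublevel estimate for polynomials therefore gives
\begin{equation}
\operatorname{meas}\{\theta:|g_\nu(\theta)|\le2\delta\}\le C\delta^c .\label{eq:sub}
\end{equation}
We fix a smooth $\beta:\R\to[0,1]$ that vanishes on $[-1,1]$ and equals one outside $[-2,2]$.

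\subsection{The Lattice Boundary}

From now on $\Omega$ is curved or is a rational polytope. Let $\Sigma$ be empty in the first case and the union of the faces of codimension two in the second. On a neighborhood $U$ of $\partial\Omega\setminus\Sigma$, the domain is given by $\rho<0$ with $\nabla\rho\ne0$. For a curved domain, put $u_n(k)=n\rho(k/n)$. For a polytope, $U$ has one component for each facet. There $\rho(x)=\nabla\rho\cdot x-\alpha$ with $\nabla\rho\in\Z^d$, and we put $u_n(k)=\nabla\rho\cdot k-\lceil n\alpha\rceil+\frac12$. In both cases, a site $k\in nU$ lies in $\Lambda_n$ exactly when $u_n(k)<0$.

\begin{lem}\label{lem:count}
(a) For every finite set $\mathcal W\subset\Z^d$ that contains $0$,
\[
n^{1-d}\,\#\{k\in\Lambda_n:k+\mathcal W\not\subset\Lambda_n\}\to\int_{\partial\Omega}\max_{w\in\mathcal W}\nu\cdot w\,d\sigma .
\]
(b) $\lim_{\epsilon\to0}\limsup_{n\to\infty}n^{1-d}\,\#\{k:|u_n(k)|\le\epsilon\}=0$.
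\end{lem}

\noindent{\bf Proof.} For a closed set $\Gamma\subset\partial\Omega$, at most $Cn^{d-1}(\sigma(\Gamma)+o(1))$ sites lie within a fixed distance of $n\Gamma$. We may thus ignore closed sets of small measure. For $w\ne0$, the progressions $k+\Z w$ project onto a lattice in $w^\perp$ whose density, with multiplicity, is $|w|$. Through a small patch $\Gamma$ on which $\nu\cdot w>0$, each progression leaves $n\Omega$ at most once. The number of exits is therefore $n^{d-1}(\int_\Gamma\nu\cdot w\,d\sigma+o(1))$.

Near almost every boundary point, the condition in (a) reduces to $k+w\notin\Lambda_n$ for a single maximizing $w$. Indeed, ties form a closed null set on a curved boundary, and on a facet tied vectors give the same condition. This proves (a).

Part (b) is trivial for polytopes. On a curved boundary, $\nabla\rho$ is almost nowhere parallel to an integer vector. Given $\epsilon_0>0$, almost every point thus has a neighborhood on which $0<\nabla\rho\cdot w<\epsilon_0$ for some $w\in\Z^d$. Finitely many such patches cover all but a set of small measure. On them, for small $\epsilon$ and large $n$, the inequality $|u_n(k)|\le\epsilon$ forces $k-w\in\Lambda_n$ and $k+w\notin\Lambda_n$. There are at most $C\epsilon_0n^{d-1}$ such exits. \cqfd

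\subsection{Resolvents}

On $\ell^2(\Z^d;\C^p)$, let $b(D)$ be the operator with kernel $\int b(\theta)e^{i(k-l)\cdot\theta}d\theta$. Let $P$ be the projection onto the sites of $\Lambda_n$, and put
\[
L=\widetilde h(D),\qquad V=-PL(1-P)-(1-P)LP,\qquad H=L+V .
\]
Then $H$ commutes with $P$ and acts as $\bm H_n$ on its range. Let $\Pi$ be the projection onto the {\em layer} of sites within distance $r$ of $n\partial\Omega$. We have $V=\Pi V\Pi$ and $\|V\|_1\le Cn^{d-1}$.

For $\zeta=\lambda+iy$ with $y>0$, write $R=(H-\zeta)^{-1}$ and $R_0=(L-\zeta)^{-1}$, and define
\[
D_n(\zeta)=n^{1-d}\tr P(R-R_0)=\int\frac{d\xi_n(\mu)}{\mu-\zeta},\qquad I_n(y)=\int_\R|D_n(\lambda+iy)|\,d\lambda .
\]
Outside $\mathcal J=[-\|L\|-1,\|L\|+1]$ we have $|D_n|\le C\lambda^{-2}$, so this region contributes $O(1)$ to $I_n(y)$.

If $G$ is bounded and $\im G\le0$, then $(G-\zeta)^{-1}=i\int_0^\infty e^{it(\zeta-G)}dt$ and $\|e^{-itG}\|\le1$. By Plancherel's theorem, $\int\|(G-\zeta)^{-1}u\|^2d\lambda\le\pi\|u\|^2/y$, and the same holds for the adjoint resolvent. For two such operators, the resolvent identity, the singular value decomposition of $G_1-G_2$ and the Cauchy--Schwarz inequality give
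\begin{equation}
\int\big|\tr P\big((G_1-\zeta)^{-1}-(G_2-\zeta)^{-1}\big)\big|\,d\lambda\le\frac\pi y\|G_1-G_2\|_1 .\label{eq:stab}
\end{equation}
In particular, $yI_n(y)\le C$.

\subsection{Rays}

\begin{defn}
A {\em ray} of energy $\lambda$ consists of points $x_1,\dots,x_{m+1}\in\partial\Omega\setminus\Sigma$, frequencies $\theta_0,\dots,\theta_m\in\R^d$ and bands $a_j$ with $\omega_{a_j}(\theta_j)=\lambda$. With $\nu_j=\nabla\rho(x_j)$ and $v_j=\nabla\omega_{a_j}(\theta_j)$, we require that
\[
\theta_j=\theta_{j-1}+s_j\nu_j,\qquad x_{j+1}=x_j+t_jv_j\qquad(1\le j\le m)
\]
for some $s_j\in\R$ and $t_j>0$. We also require that $g_{\nu_j}$ is nonzero at $\theta_{j-1}$ and, for $j\le m$, at $\theta_j$. The ray is {\em closed} if $x_{m+1}=x_1$ and $\theta_m\in\theta_0+2\pi\Z^d$. It {\em passes through} the pairs $(x,\theta_j)$ with $x\in[x_j,x_{j+1}]$. We call $(\widetilde h,\Omega)$ {\em nonperiodic} if the closed rays pass through only a null subset of $\R^d\times\T^d$.
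\end{defn}

The segments of a ray are allowed to leave $\Omega$. Suppose that $\rho$ is analytic. By the implicit function theorem, the rays near a given one form an analytic manifold of dimension $2d-1$. Each of the pairs $(x_j,\theta_{j-1})$ and $(x_j,\theta_j)$ gives local coordinates on it. Countably many connected charts cover all rays. In each chart the closed rays form an analytic subset, which is either null or the whole chart. A null set of rays passes through a null set of pairs. Hence, if $(\widetilde h,\Omega)$ is not nonperiodic, some chart consists entirely of closed rays. We call such a chart a {\em closed family}.

We will rule out closed families with the following theorem.

\begin{thm}[Ax--Schanuel {\cite[Theorem 3]{Ax}}]\label{thm:ax}
Let $\phi_1,\dots,\phi_e$ be complex-valued analytic functions on a connected open subset of a Euclidean space. If they are linearly independent over $\Q$ modulo constants, then
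\[
\td_\C\C(\phi_1,\dots,\phi_e,\exp\phi_1,\dots,\exp\phi_e)\ge e+\operatorname{rank}(d\phi_1,\dots,d\phi_e).
\]
\end{thm}

\section{Proofs of Main Theorems}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:curved}}

We begin with a general criterion.

\begin{thm}\label{thm:crit}
Suppose that $\Omega$ is curved or is a rational polytope, and that $(\widetilde h,\Omega)$ is nonperiodic. Then \eqref{eq:weyl} and \eqref{eq:mom} hold.
\end{thm}

The quantity $yI_n(y)$ measures the oscillation of $\xi_n$ at scale $y$. One lemma treats the scales above $1/n$, and another treats the scale $1/n$ itself.

\begin{lem}\label{lem:meso}
For $1/n\le y\le1$, we have $yI_n(y)\le C\big(y^c+(ny)^{-c}\big)$.
\end{lem}
\noindent{\bf Proof.} See Appendix~\ref{app:meso}. \cqfd

\begin{lem}\label{lem:micro}
If $(\widetilde h,\Omega)$ is nonperiodic and $y=\eta/n$ for a fixed $\eta>0$, then $yI_n(y)\to0$.
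\end{lem}
\noindent{\bf Proof.} See Appendix~\ref{app:micro}. \cqfd

\noindent{\bf Proof} (of Theorem~\ref{thm:crit}). Choose $\phi$ with $\widehat\phi\in C_c^\infty(\R)$ equal to one near the origin, and put $\phi_y(\lambda)=y^{-1}\phi(\lambda/y)$. The function $\pi^{-1}\im D_n(\cdot+iy)$ has Fourier transform $it\widehat\xi_n(t)e^{-y|t|}$. Since $\widehat\phi\,'(t)e^{|t|}$ lies in $C_c^\infty$, the derivative $\partial_y(\xi_n*\phi_y)$ is the convolution of $\im D_n(\cdot+iy)$ with a kernel whose $L^1$ norm does not depend on $y$. Moreover, $\xi_n$ has total variation $O(n)$, so $\|\xi_n-\xi_n*\phi_{\eta/n}\|_1\le C\eta$. For $0<\eta,Y<1$ and large $n$, this gives
\[
\|\xi_n-\xi_n*\phi_Y\|_1\le C\eta+C\int_{\eta/n}^YI_n(y)\,dy .
\]
Split the integral at $M/n$, where $M>1$. The first part tends to zero by Lemma~\ref{lem:micro} and dominated convergence. The second is at most $C(Y^c+M^{-c})$ by Lemma~\ref{lem:meso}. Letting $\eta\to0$ and $M\to\infty$, we obtain
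\begin{equation}
\limsup_{n\to\infty}\|\xi_n-\xi_n*\phi_Y\|_1\le CY^c .\label{eq:equi}
\end{equation}

Next,
\[
m\int\lambda^{m-1}\xi_n\,d\lambda=n^{1-d}\tr P(L^m-H^m).
\]
The trace is a sum over the closed walks of length $m$ that start in $\Lambda_n$ and leave it. By Lemma~\ref{lem:count}(a), this expression converges to the right side of \eqref{eq:mom}. It is also bounded by $Cm\|L\|^{m-1}$. Hence the power series of $\widehat\xi_n$ converge locally uniformly on $\C$. For fixed $Y$, the functions $\widehat\xi_n(t)\widehat\phi(Yt)$ then converge in $C_c^\infty$, so $\xi_n*\phi_Y$ converges in $L^1$. By \eqref{eq:equi}, $\xi_n$ is a Cauchy sequence in $L^1$. All $\xi_n$ are supported in $\mathcal J$, so the limit has the moments \eqref{eq:mom}. \cqfd

Theorem~\ref{thm:curved} now follows from the next result.

\begin{thm}\label{thm:ivrii}
If $\Omega$ is smooth algebraic, then $(\widetilde h,\Omega)$ is nonperiodic.
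\end{thm}

\noindent{\bf Proof.} Suppose that there is a closed family, and regard all data of a ray as analytic functions on it. If $s_j\equiv0$, then $v_j=v_{j-1}$, and we delete the vertex $x_j$. A straight line does not close, so some vertices remain. After renumbering and shrinking the family, all $s_j$ are nonzero and the curvature is nonzero at all $x_j$. Thus the direction of each $\nu_j$ sweeps out an open set. Since $\theta_1-\theta_0=s_1\nu_1$ determines $x_1$ locally, the map $(\theta_0,\theta_1)$ has rank $2d-1$.

We prove the following statement by induction on $j$.
\begin{quote}
$(\mathrm I_j)$ The $(j+1)d$ coordinates of $\theta_0,\dots,\theta_j$ are linearly independent over $\Q$ modulo constants.
\end{quote}
Since $\theta_m-\theta_0$ is constant, $(\mathrm I_m)$ is the desired contradiction. Clearly $(\mathrm I_0)$ holds.

Put $z_j=e^{i\theta_j}$, coordinatewise, and consider the fields
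\[
\mathcal E_j=\C(\lambda,x_1,\dots,x_{j+1},z_0,\dots,z_j),\qquad\mathcal F_j=\mathcal E_j(\theta_0,s_1,\dots,s_j).
\]
We have $\rho(x_1)=0$ and $\chi(z_j,\lambda)=0$. The velocity $v_j=-\nabla_\theta\chi/\partial_\lambda\chi$ is rational in $(z_j,\lambda)$. The time $t_j$ is a simple root of $\rho(x_j+tv_j)$, so $x_{j+1}$ is algebraic over $\C(\lambda,x_j,z_j)$. Therefore
\begin{equation}
\td_\C\mathcal E_0\le2d-1,\qquad\td_{\mathcal E_{l-1}}\mathcal E_l\le d-1\quad(1\le l\le j),\qquad\td_{\mathcal E_j}\mathcal F_j\le d+j .\label{eq:td}
\end{equation}
These bounds add up to $(j+1)d+2d-1$. The field $\mathcal F_j$ contains $\theta_0,\dots,\theta_j$. So for $j\ge1$, Theorem~\ref{thm:ax} shows that $(\mathrm I_j)$ forces equality throughout \eqref{eq:td}. Equality also holds for $j=0$, because $x_1$ and $\theta_0$ are independent variables.

Suppose now that $(\mathrm I_{j-1})$ holds and $(\mathrm I_j)$ fails. Let $\mathcal K$ be the group of $k\in\Z^d$ for which $k\cdot\theta_j$ is, up to a constant, an integer combination of the coordinates of $\theta_0,\dots,\theta_{j-1}$. Its rank $e$ is positive. For nonzero $k\in\mathcal K$ we have $k\cdot\nu_j\not\equiv0$, and so $s_j\in\mathcal F_{j-1}$. Thus $\mathcal F_{j-1}(z_j)$ contains $\theta_j$, and Theorem~\ref{thm:ax} gives
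\[
\td_\C\mathcal F_{j-1}(z_j)\ge(j+1)d-e+2d-1=\td_\C\mathcal F_{j-1}+d-e .
\]

{\em Case 1: $e<d$.} For $k\in\mathcal K$ we have $z_j^k\in\mathcal E_{j-1}$. Hence $z_j$ lies in a coset of a subtorus of dimension $d-e$, defined over the algebraic closure of $\mathcal F_{j-1}$. By the last display, it is a generic point of that coset. So $\chi(\cdot,\lambda)$ vanishes on the whole coset, and $\partial_\nu\chi(z_j,\lambda)=0$ for any nonzero integer vector $\nu\perp\mathcal K$. Since $\theta_j$ sweeps out an open set, $g_\nu\equiv0$. This contradicts nondegeneracy.

{\em Case 2: $e=d$.} Now there are rational matrices $B_l$ and a constant vector $b$ such that
\[
s_j\nu_j=\theta_j-\theta_{j-1}=b+B_0\theta_0+\sum_{l=1}^{j-1}s_lB_l\nu_l .
\]
Take the exterior product with $\nu_j$. All the normals lie in $\mathcal E_{j-1}$, and by equality in \eqref{eq:td} the functions $\theta_0,s_1,\dots,s_{j-1}$ are algebraically independent over that field. Therefore $b$, the columns of $B_0$ and the vectors $B_l\nu_l$ are all parallel to $\nu_j$. The direction of $\nu_j$ is not constant, so $b=0$ and $B_0=0$. As $s_j\ne0$, some $B_l\nu_l$ with $1\le l<j$ is nonzero. In particular $j\ge2$, and the direction of $\nu_j$ is a rational function of $x_l\in\mathcal E_{j-2}$. The Gauss map has rank $d-1$, so $x_j$ is algebraic over the ratios of the coordinates of $\nu_j$. It follows that $w=x_j-x_{j-1}$ has coordinates in the algebraic closure $\mathbb K$ of $\mathcal E_{j-2}$.

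By equality in \eqref{eq:td} again, $z_{j-1}$ is a generic zero of an irreducible factor $\chi_1$ of $\chi(\cdot,\lambda)$ over $\mathbb K$. At this zero, $\nabla_\theta\chi$ is a nonzero multiple of $w$, and so is $\nabla_\theta\chi_1$. Hence $\chi_1$ divides $\partial_\nu\chi_1$ for every $\nu\in\mathbb K^d$ with $\nu\cdot w=0$. Comparison of Newton polytopes shows that the quotient lies in $\mathbb K$. Thus $\nu\cdot k=\nu\cdot k'$ for two distinct exponents $k,k'$ of $\chi_1$ and all such $\nu$. So $w$, and with it $v_{j-1}$, is parallel to the fixed vector $k-k'$. Then $g_\nu\equiv0$ for real $\nu\perp k-k'$, which contradicts nondegeneracy because $d\ge2$. \cqfd

\subsection{Proof of Theorem~\ref{thm:poly}}

By Theorem~\ref{thm:crit}, it suffices to rule out a closed family. On such a family the normals $\nu_j\in\Z^d$ and the numbers $\alpha_j=\nu_j\cdot x_j$ are constant. Summation by parts gives
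\begin{equation}
\sum_j\alpha_j\,ds_j=\sum_jx_j\cdot(d\theta_j-d\theta_{j-1})=-\sum_jt_jv_j\cdot d\theta_j=-\Big(\sum_jt_j\Big)d\lambda\ne0 .\label{eq:action}
\end{equation}
We will show that the left side vanishes.

We view $\widetilde h$ as a function of $z$. The numbers $w_j=e^{is_j}$ are algebraic functions of $z_0$, because
\begin{equation}
z_j=z_{j-1}w_j^{\nu_j},\qquad\widetilde h(z_j)=\lambda=\widetilde h(z_0).\label{eq:chain}
\end{equation}
Write $\sum_j\alpha_js_j=\sum_a\gamma_a\sigma_a$, where the reals $\gamma_a$ are linearly independent over $\Q$ and each $\sigma_a$ is an integer combination of the $s_j$. Then $W_a=e^{i\sigma_a}$ is a monomial in the $w_j$. It is enough to prove that every $W_a$ is constant.

{\em Step 1: $W_a$ is an algebraic function of $\lambda$.} Consider the variety with function field $\C(z_0,w_1,\dots,w_m)$. By \eqref{eq:action}, the form $\sum_a\gamma_a\,dW_a/W_a$ vanishes on the level sets of $\lambda$. Take a smooth compactification of a component of a generic level set. Along any divisor, the residue $\sum_a\gamma_a\operatorname{ord}W_a$ is zero, so each order is zero. Thus $W_a$ is constant on the component, as claimed.

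{\em Step 2: the branches of $W_a$.} Let $\widetilde h-\mu$ be irreducible, and let $X\subset(\C^*)^d$ be its zero set. We show that all branches of $W_a(\lambda)$ are holomorphic and nonzero at $\lambda=\mu$.

The support of $h$ is symmetric and spans $\R^d$. So the highest and lowest coefficients of $\widetilde h(zw^{\nu_j})-\lambda$, as a Laurent polynomial in $w$, do not involve $\lambda$. Each has its exponents in a hyperplane, so it is not divisible by $\widetilde h-\mu$. Neither is $\partial_{\nu_j}\widetilde h$: the quotient would be constant, and $\nu_j\cdot k$ would then be constant on the support of $\widetilde h-\mu$. Let $X_m\subsetneq X$ be the subvariety on which one of these finitely many functions vanishes. Define $X_{j-1}$ recursively as the union of $X_m$ and
\[
X\cap\overline{\{zw^{\nu_j}:z\in X_j,\ w\in\C^*\}} .
\]
If $X_j\ne X$, each component of this closure has dimension at most $d-1$ and is invariant under $z\mapsto zw^{\nu_j}$. Since $X$ is not invariant, $X_{j-1}\ne X$.

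Choose $z^*\in X\setminus X_0$. Every solution of \eqref{eq:chain} with $z_0=z^*$ avoids $X_m$. So at each stage the equation for $w_j$ has nonzero extreme coefficients and simple roots. Hence all branches of $(w_1,\dots,w_m)$ are holomorphic and nonzero near $z^*$, and so are all conjugates of $W_a$ over $\C(z_0)$. The coefficients of the minimal polynomial of $W_a$ over $\C(z_0)$ are algebraic over $\C(\lambda)$ by Step 1. The generic level sets of $\widetilde h$ are irreducible, so these coefficients lie in $\C(\lambda)$. The conjugates are therefore exactly the branches of $W_a(\lambda)$. Since $d\widetilde h(z^*)\ne0$, the claim follows.

{\em Step 3.} The algebraic function $W_a$ is unramified and has no zeros or poles over $\C\setminus\{\mu_*\}$, for some $\mu_*$. It is therefore a constant multiple of a rational power of $\lambda-\mu_*$. But $|W_a|=1$ on an interval of real $\lambda$, so the power is zero. This contradicts \eqref{eq:action}. \cqfd

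\subsection{Proof of Theorem~\ref{thm:ind}}

Let $\mathrm d_W$ be the Wasserstein distance between two laws on $\R$. It equals both the $L^1$ distance between their distribution functions and that between their decreasing rearrangements.

By the coarea formula, $F$ is absolutely continuous and $F'>0$ almost everywhere on the range of $\widetilde h$. The function $S_1=S/|\Omega|$ vanishes outside this range. Put $q=-(S_1/F')\circ Q$. By \eqref{eq:weyl}, the distribution function of $Q_n$ is $F+S_1/n+o(1/n)$ in $L^1$. For $b\in C_c^\infty(\R)$ and large $n$, the function $Q+b(Q)/n$ is decreasing, and its distribution function is $F-bF'/n+o(1/n)$ in $L^1$. Hence
\[
\limsup_{n\to\infty}\|n(Q_n-Q)-b(Q)\|_1\le\|S_1+bF'\|_1=\|q-b(Q)\|_1 .
\]
The right side can be made arbitrarily small, so $n(Q_n-Q)\to q$. The moment \eqref{eq:mom} with $m=2$ is positive, so $q\ne0$.

Let $Q_n^C$ be the step function formed from the eigenvalues of $\bm C_n$. We claim that $n\|Q^C_n-Q\|_1\to0$. Put $\epsilon=2\pi/(n-1)$. Take independent random vectors $\Theta$, $J$ and $J'$, where $\Theta$ is uniform on the grid $\epsilon\Z^d\subset\T^d$, $J\in\Z^d$ is bounded, and $J'$ is uniform on $[-\frac12,\frac12]^d$. Then $\Theta+\epsilon J$ is uniform on the grid, and $\Theta+\epsilon(J+J')$ is uniform on $\T^d$. Conditioning on $\Theta$ and using Taylor's formula, we get
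\[
\limsup_{n\to\infty}\epsilon^{-1}\|Q_n^C-Q\|_1\le\int\mathrm d_W\big(v\cdot J,\ v\cdot(J+J')\big)\,d\theta,\qquad v=\nabla\widetilde h(\theta).
\]
Let $J$ be a sum of $M$ independent uniform elements of $\{0,1\}^d$. The integrand is then $\|G*\mu^{*M}\|_1$, where $G\in L^1$ has integral zero and $\mu$ is a probability measure with $|\widehat\mu(t)|=\prod_j|\cos(tv_j/2)|$. By nondegeneracy, $v$ is almost nowhere parallel to an integer vector, so $|\widehat\mu(t)|<1$ for $t\ne0$. Approximating $G$ in $L^1$ by functions whose transforms lie in $C_c^\infty(\R\setminus\{0\})$ shows that the integrand tends to zero as $M\to\infty$. It is bounded uniformly in $M$, and the claim follows.

Thus $\Delta_n=n(Q_n-Q_n^C)\to q$ in $L^1$, which gives the error of $\bm C_n$. The average error of \eqref{eq:est}, multiplied by $n$, is $\|\Delta_n-\Delta_m\|_1+O(m/N)$, because $\Delta_m$ has total variation $O(m)$. This tends to zero. \cqfd

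\section{Examples}\label{sec:ex}

\subsection{The Discrete Laplacian}

Let $\widetilde h=\sum_j2\cos\theta_j$. Then $z_1(\widetilde h-\lambda)=z_1^2+az_1+1$, where $a$ depends on the other variables. This factors only if $a=w+w^{-1}$ for a constant multiple $w$ of a monomial, which happens only for $d=2$ and $\lambda=0$. So \eqref{eq:weyl} holds on all smooth algebraic domains and all rational polytopes.

On the unit square the eigenvalues are $2\cos(\pi j/n)+2\cos(\pi k/n)$ for $0<j,k<n$. Computing their moments gives the continuous limit
\[
S(\lambda)=2F(\lambda)-F_1(\lambda-2)-F_1(\lambda+2),
\]
where $F_1$ is the arcsine distribution function on $[-2,2]$. The eigenvalue $0$ has multiplicity $n-1$, so $\xi_n$ does not converge uniformly.

\subsection{Generic Symbols and a Block Symbol}

Consider scalar symbols of degree $s\ge1$ in each variable. Two nontrivial factors have multidegrees $a$ and $b$ with $a_j+b_j=2s$. Their products form a set of codimension at least $\sum_{j\ne l}a_jb_l\ge2$. For almost every symbol, the line $\{\widetilde h-\lambda\}$ misses all of these sets, and Theorem~\ref{thm:poly} applies.

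The honeycomb lattice has $p=2$ and bands $\pm|1+e^{i\theta_1}+e^{i\theta_2}|$. Its symbol is nondegenerate, so Theorem~\ref{thm:curved} applies despite the conical band crossings.

\subsection{One Level and Degenerate Symbols}\label{sec:fail}

Let $d=p=1$, let $\Omega=(0,1)$, and let $\widetilde h$ be nonconstant. The left side of \eqref{eq:xi} is an integer, so $e^{2\pi i\xi_n}=e^{-2\pi iNF}$. By the Riemann--Lebesgue lemma, this tends weakly to zero on the range of $\widetilde h$. Hence $\xi_n$ has no limit in $L^1$. The same holds on a cube in any dimension when $\widetilde h$ depends only on $\theta_1$, since $\bm H_n$ is then a direct sum of one-level matrices.

\section{Conclusions}\label{sec:conc}

With two or more levels, the boundary term of the strong Szeg\H{o} theorem describes the eigenvalue counting function itself, in the cases treated here. The circulant estimates of the individual eigenvalues then have a systematic error that can be removed cheaply. The reason is that the lattice billiard has no open family of closed rays.

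Several questions remain. We do not know whether the convergence is uniform for smooth algebraic domains, or what its rate is. It would also be interesting to prove nonperiodicity for all curved domains, which by Theorem~\ref{thm:crit} would extend \eqref{eq:weyl} to them.

\appendices

\section{Proof of Lemma~\ref{lem:meso}}\label{app:meso}

Put $\delta=\max\{y,(ny)^{-1}\}^{1/20}$. Since $yI_n(y)\le C$, we may assume that $\delta$ is small. Put $t_0=y^{-1/2}$ and $t_1=c_1\delta^2n$, with a small constant $c_1$. Then $yt_1\ge c_1(ny)^{9/10}$, and in particular $t_0<t_1$. Because $P$ commutes with $R$,
\begin{equation}
\tr P(R-R_0)=-\sum_e\langle RPVe,R_0^*e\rangle ,\label{eq:sum}
\end{equation}
where $e$ runs over the $O(n^{d-1})$ standard basis vectors at the sites $k$ of the layer. Each term has $L^1(d\lambda)$ norm at most $C/y$. Let $nx$ be a point of $n\partial\Omega$ nearest to $k$. Only $O(\delta n^{d-1})$ terms have $\operatorname{dist}(x,\Sigma)<\delta$, and we use this trivial bound for them.

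For any other term, let $\nu$ be the unit normal at $x$. For both kinds of domain,
\begin{equation}
|(x'-x)\cdot\nu|\le C|x'-x|^2/\delta\qquad\text{for all }x'\in\partial\Omega .\label{eq:flat}
\end{equation}
Put $b=\beta(g_\nu/\delta)$ and $w_t=e^{itL}b(D)e$. By \eqref{eq:sub}, $\|w_t-e^{itL}e\|\le C\delta^c$. We claim that $w_t$ leaves the layer:
\begin{equation}
\|\Pi w_t\|\le Ct^{-10}\qquad(t_0\le t\le2t_1).\label{eq:leave}
\end{equation}
Indeed, $w_t[l]$ is a sum of integrals with amplitudes $b\pi_a$ and phases $(l-k)\cdot\theta+t\omega_a(\theta)$. If $|l-k|\ge C_0t$ for a large constant $C_0$, the derivative of the phase in the direction of $l-k$ is at least $|l-k|/2$. If $l$ is in the layer and $|l-k|\le C_0t$, then \eqref{eq:flat} gives $|(l-k)\cdot\nu|\le C+Cc_1\delta t$. For small $c_1$, the derivative of the phase in the direction $\nu$ then has modulus at least $c\delta t$. In either case, each integration by parts gains a factor $C\delta^{-4}/\max\{t,|l-k|\}$. Since $\delta^{-4}\le t^{2/5}$, summing over $l$ proves \eqref{eq:leave}.

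Now write
\[
RPVe=i\int_0^\infty e^{is\zeta}e^{-isH}PVe\,ds,\qquad R_0^*e=-i\int_0^\infty e^{-it\bar\zeta}e^{itL}e\,dt .
\]
Restrict the first integral to $[0,t_1]$. Restrict the second to $[t_0,t_1]$, and replace $e^{itL}e$ by $w_t$. By Plancherel's theorem and the Cauchy--Schwarz inequality, this changes the term in \eqref{eq:sum} by at most
\[
Cy^{-1}\big(e^{-yt_1}+(yt_0)^{1/2}+\delta^c\big)
\]
in $L^1(d\lambda)$. What remains is a double integral of $\langle PVe,e^{isH}w_t\rangle$ against a weight of modulus $e^{-y(s+t)}$. By Duhamel's formula and \eqref{eq:leave},
\[
\|e^{isH}w_t-w_{t+s}\|\le\int_t^{t+s}\|Vw_\tau\|\,d\tau\le Ct_0^{-9}.
\]
The vector $PVe$ is supported in the layer, so \eqref{eq:leave} shows that the inner product is $O(y^4)$. The double integral is therefore $O(y^2)$, uniformly in $\lambda\in\mathcal J$. Summing over $e$ proves the lemma. \cqfd

\section{Proof of Lemma~\ref{lem:micro}}\label{app:micro}

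Here $y=\eta/n$, and the constants may depend on $\eta$. We must show that $n^{-d}\tr P(R-R_0)\to0$ in $L^1(\mathcal J)$. We replace $V$ by a smooth operator, reduce to weak coupling by analytic continuation, and then treat the perturbation series term by term.

\subsection{Smoothing the Boundary}

A {\em probe} is a finite sum of operators $\psi(k/n)\gamma(u_n(k))\,b(D)$. Here $\psi\in C_c^\infty(U)$, $\widehat\gamma\in C_c^\infty(\R)$, and $b$ is a smooth matrix function, all independent of $n$. We require that $g_{\nabla\rho(x)}(\theta)\ne0$ on $\supp\psi\times\supp b$. Only $O(n^{d-1})$ sites have $u_n(k)$ in a given unit interval, so every probe $A$ satisfies $\|A\|_2^2\le Cn^{d-1}$.

\begin{lem}\label{lem:approx}
For every $\epsilon>0$ there are finitely many probes $A_j$ and real numbers $\kappa_j$ such that
\[
\limsup_{n\to\infty}n^{1-d}\Big\|V-\sum_j\kappa_jA_j^*A_j\Big\|_1\le\epsilon .
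\]
\end{lem}

\noindent{\bf Proof.} For $|w|\le r$, let $\Pi_w$ project onto the sites $k$ such that exactly one of $k$ and $k-w$ lies in $\Lambda_n$. With $b_w=h[w]e^{-iw\cdot\theta}$, we have $V=-\sum_w\Pi_w^*\,\Pi_wb_w(D)$. Suppose that a probe $A$ approximates $\Pi_w$ in the norm $n^{(1-d)/2}\|\cdot\|_2$. Then $B=Ab_w(D)$ is a probe, and $A^*B$ approximates $\Pi_wb_w(D)$ in the norm $n^{1-d}\|\cdot\|_1$. We may take Hermitian parts and use the identity
\[
2(A^*B+B^*A)=(A+B)^*(A+B)-(A-B)^*(A-B).
\]
So it suffices to approximate $\Pi_w$.

Take a partition of unity $\{\psi_j\}$ on the part of $\partial\Omega$ at distance at least $\epsilon$ from $\Sigma$, with supports of diameter at most $\epsilon$. On $\supp\psi_j$ and for large $n$, we have $u_n(k-w)=u_n(k)-c_j+O(\epsilon)$ with a constant $c_j$. Thus $\Pi_w$ selects the sites where $u_n(k)$ lies between $0$ and $c_j$, except when $u_n(k)$ or $u_n(k-w)$ is $O(\epsilon)$. By Lemma~\ref{lem:count}(b), these exceptions are negligible as $\epsilon\to0$. Mollify the indicator of this interval to get a uniformly bounded $\gamma_j$ with $\widehat\gamma_j\in C_c^\infty$. We can make the error at most $\epsilon/(1+|u|)$ for $u$ at distance at least $\epsilon$ from the endpoints. Then $\sum_j\psi_j(k/n)\gamma_j(u_n(k))$ approximates $\Pi_w$.

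Finally, fix a small $\delta$. Subdivide the partition so that $g_{\nabla\rho(x)}$ varies by less than $\delta/2$ on each support. Multiply each term on the right by $\beta(g_{\nabla\rho(x)}/\delta)(D)$, for one point $x$ of its support. The result is a probe. By \eqref{eq:sub}, applied to each row, the additional error is $O(\delta^c)$. \cqfd

\subsection{Estimates for Probes}

For any probes $A$ and $B$, there is a $c>0$ such that
\begin{equation}
\|Ae^{-itL}B^*\|\le C(1+|t|)^{-2}\qquad(|t|\le cn).\label{eq:short}
\end{equation}
To see this, consider the kernel at $(k,l)$. For $|k-l|\ge C_0|t|$, it decays faster than any power of $|k-l|$. For $|k-l|\le C_0|t|$, Taylor's formula gives
\[
|(k-l)\cdot\nabla\rho(k/n)|\le|u_n(k)|+|u_n(l)|+Cc|t| .
\]
If $c$ is small, then either $|u_n(k)|+|u_n(l)|\ge c|t|$, or the phase has a derivative of order $|t|$ in the direction $\nabla\rho(k/n)$. In the first case a factor $\gamma$ decays faster than any power of $t$. In the second we integrate by parts. Schur's test now gives \eqref{eq:short}.

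We draw three consequences. First, take a Schwartz function $\varphi\ge0$ with $\varphi\ge1$ on $[0,1]$ and $\supp\widehat\varphi\subset[-c,c]$. By \eqref{eq:short}, $\|A\,n\varphi(n(L-\mu))A^*\|\le C$, so $\|A1_{[\mu,\mu+1/n]}(L)\|^2\le C/n$ for all $\mu$. Summing over intervals, we get for every $\varphi$
\begin{equation}
\|A\,n\varphi(n(L-\lambda))B^*\|\le C\sup_s(1+s^2)|\varphi(s)| .\label{eq:window}
\end{equation}

Second, fix $\vartheta\in C_c^\infty(\R;[0,1])$ equal to one near the origin, and put
\[
R_0^T=i\int_0^\infty\vartheta\Big(\frac t{nT}\Big)e^{it(\zeta-L)}dt .
\]
Then $R_0-R_0^T=n\varphi_T(n(L-\lambda))$, where $\varphi_T$ is a Schwartz function that tends to zero in the Schwartz topology as $T\to\infty$. Use \eqref{eq:short} and \eqref{eq:window} with a small $T$, and then \eqref{eq:window} with a large $T$. This gives
\begin{equation}
\sup_{n,\lambda}\|AR_0B^*\|<\infty,\qquad\lim_{T\to\infty}\sup_{n,\lambda}\|A(R_0-R_0^T)B^*\|=0 .\label{eq:lap}
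\end{equation}

Third, let $I$ be an interval of length $cn$. By \eqref{eq:short}, the operator with kernel $Ae^{i(t-s)L}A^*$ is bounded on $L^2(I;\ell^2)$. Equivalently, $\int_I\|Ae^{itL}u\|^2dt\le C\|u\|^2$. Summing over intervals with the weight $e^{-2yt}$ and using Plancherel's theorem, we get $\int\|AR_0^*u\|^2d\lambda\le C\|u\|^2$. Hence, for every operator $E$,
\begin{equation}
\int\|ER_0A^*\|_2^2\,d\lambda\le C\|E\|_2^2,\qquad\int\|AR_0\|_2^2\,d\lambda=\frac\pi y\|A\|_2^2\le Cn^d .\label{eq:kato}
\end{equation}
Both bounds hold for $R_0^T$ as well. For $R_0-R_0^T$ they hold with constants that tend to zero as $T\to\infty$.

\subsection{Reduction to Weak Coupling}

Fix finitely many probes $A_j$. For $\kappa=(\kappa_j)$ with $\im\kappa_j\le0$, define
\[
G_n(\kappa)=n^{-d}\tr P\Big(\Big(L+\sum_j\kappa_jA_j^*A_j-\zeta\Big)^{-1}-R_0\Big)\in L^1(\mathcal J).
\]
By \eqref{eq:stab} and Lemma~\ref{lem:approx}, it suffices to show that $G_n(\kappa)\to0$ for real $\kappa$. By \eqref{eq:stab}, the maps $G_n$ are uniformly Lipschitz, and they are holomorphic where all $\im\kappa_j<0$. By Vitali's theorem for Banach-valued functions, it therefore suffices to treat small $\kappa$.

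For small $\kappa$, \eqref{eq:lap} allows us to expand the resolvent in powers of $\kappa$. After relabeling the probes, a term of order $m\ge1$ has the form
\[
\mathcal B=R_0A_m^*A_mR_0\cdots R_0A_1^*A_1R_0 .
\]
By \eqref{eq:lap}, \eqref{eq:kato} and the Cauchy--Schwarz inequality,
\begin{equation}
n^{-d}\int|\tr E\mathcal B|\,d\lambda\le C^mn^{-d/2}\|E\|_2 .\label{eq:born}
\end{equation}
Taking $E=P$ shows that the series for $G_n$ converges uniformly in $n$. It remains to prove that $n^{-d}\tr P\mathcal B\to0$ in $L^1(\mathcal J)$ for each fixed $\mathcal B$. By the bounds for $R_0-R_0^T$, we may replace every $R_0$ in $\mathcal B$ by $R_0^T$, with $T$ large and fixed. Estimate \eqref{eq:born} remains valid.

\subsection{The Individual Terms}

For $a\in C_c^\infty(\Omega\times\T^d)$, let $E$ have the kernel $\int a(k/n,\theta)e^{i(k-l)\cdot\theta}d\theta$. Then
\begin{equation}
n^{-d}\|P-E\|_2^2\to p\iint|1_\Omega(x)-a(x,\theta)|^2\,dx\,d\theta .\label{eq:hs}
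\end{equation}

Each $A_j^*A_j$ is a sum of terms $b_1(D)\psi(k/n)\gamma(u_n(k))b_2(D)$. Write each $\gamma$ as a Fourier integral, with variable $s_j$, and recall that $u_n(k)-n\rho(k/n)$ is bounded and locally constant. Decompose each $e^{-itL}$ into bands. Put $x_j=k_j/n$ and $\tau_j=t_j/n$. Then $\tr E\mathcal B$ is a finite combination of sums over $k_0,\dots,k_m$ of integrals in $(\theta,s,\tau)$ with phase $n\Phi$, where $x_{m+1}=x_0$ and
\[
\Phi=\sum_{j=0}^m\Big((x_{j+1}-x_j)\cdot\theta_j+\tau_j\big(\lambda-\omega_{a_j}(\theta_j)\big)\Big)+\sum_{j=1}^ms_j\rho(x_j).
\]
Apart from a fixed power of $n$, the amplitudes are smooth uniformly in $n$. They have compact support in the region $\tau_j\ge0$, and they contain the factor $a(x_0,\theta_m)$. Poisson summation turns the sums into integrals over the $x_j$, and it adds terms $2\pi l_j\cdot x_j$ with $l_j\in\Z^d$ to $\Phi$.

Call a point {\em critical} if the derivatives of this phase in $x$, $\theta$ and $s$ vanish, and if $\partial_{\tau_j}\Phi=0$ whenever $\tau_j>0$. Near any other point, we can integrate by parts without boundary terms. So if the support contains no critical point for any $\lambda\in\mathcal J$, then $\tr E\mathcal B$ decays faster than any power of $n$, uniformly on $\mathcal J$.

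At a critical point, $x_{j+1}=x_j+\tau_j\nabla\omega_{a_j}(\theta_j)$ for all $j$, and $\omega_{a_j}(\theta_j)=\lambda$ whenever $\tau_j>0$. Moreover, modulo $2\pi\Z^d$,
\[
\theta_0\equiv\theta_m,\qquad\theta_j\equiv\theta_{j-1}+s_j\nabla\rho(x_j),\qquad\rho(x_j)=0\qquad(1\le j\le m).
\]
Since $x_0\in\Omega$, both $\tau_0$ and $\tau_m$ are positive. The first and last segments thus have the same frequency and band, and they join into one. If $\tau_j=0$, then $x_{j+1}=x_j$, and we merge these vertices by adding $s_j$ and $s_{j+1}$. The support condition for probes gives the required nonvanishing of $g_{\nabla\rho(x_j)}$. We obtain a closed ray through $(x_0,\theta_m)$.

Fix a compact set $K\subset\Omega$. Consider the critical points with $x_0\in K$ and $\lambda\in\mathcal J$ that lie in the support of the factors other than $a$. Their pairs $(x_0,\theta_m)$ form a compact set $Z$, which is null by nonperiodicity. Taking $K$ large, we can therefore choose $a$ supported in $(K\times\T^d)\setminus Z$ so that the limit in \eqref{eq:hs} is arbitrarily small. For this $a$, $n^{-d}\tr E\mathcal B\to0$. Applying \eqref{eq:born} to $P-E$ completes the proof. \cqfd

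\end{document}
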